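# Optimal estimation of the memory parameter of the infinite-source Poisson process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The memory of the infinite-source Poisson process is governed by the tail index $\alpha\in(0,2)$ of its unobserved session durations. Faÿ, Roueff and Soulier proposed a wavelet estimator of $\alpha$, obtained its rate for $\alpha>1$, and asked for the best possible rate. We determine this rate under a second-order tail condition with exponent $\beta$. It is the same for continuous and discrete observation of a path of length $T$. For $\alpha\ge1$ it is $T^{-\beta/(2\beta+\alpha)}$, as if the durations were observed. For $\alpha<1$ we find it, for every $\beta$, for the $M/G/\infty$ queue and for centred transmission rates. It is then generally slower than under direct observation, has up to three regimes, and gains a logarithm on a critical curve. We also give an estimator that does not use $\beta$, at the cost of replacing $T$ by $T/\log\log T$.

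## 1. Introduction

Let $\{t_\ell\}$ be a Poisson process of unit rate on $[0,\infty)$, marked by independent copies $(\eta_\ell,U_\ell)$ of a vector $(\eta,U)$ with law $\nu$ on $(0,\infty)\times\mathbb R$. The infinite-source Poisson process is
$$X(t)=\sum_\ell U_\ell\,\mathbf 1\{t_\ell\le t<t_\ell+\eta_\ell\},\qquad t\ge0 .$$
It describes the load on a link carrying sessions of durations $\eta_\ell$ and transmission rates $U_\ell$. When $U\equiv1$ it counts the customers of an $M/G/\infty$ queue. We suppose that
$$\mathbb E[U^2\mathbf 1\{\eta>t\}]=c\,t^{-\alpha}\{1+O(t^{-\beta})\},\qquad 0<\alpha<2. \tag{1.1}$$
The problem is to estimate $\alpha$, or the Hurst index $(3-\alpha)/2$, from one path on $[0,T]$. The path does not in general show which departure belongs to which arrival.

Faÿ, Roueff and Soulier [4] proved that a wavelet Whittle estimator is consistent. For $1<\alpha<2$, their Theorem 4.2 gives its rate under a condition on the wavelet variance. Under (1.1) this yields $T^{-\gamma/(2\gamma+\alpha)}$ with $\gamma=\beta\wedge(2-\alpha)$, apart from the boundary case $\beta=2-\alpha$. The cap $2-\alpha$ is lifted only in continuous time and for special laws. With $T$ directly observed durations, the optimal rate is $T^{-\beta/(2\beta+\alpha)}$; see Hall and Welsh [9]. It is asked in [4] what the optimal rate is, and whether the gap is due to the estimator or to the indirect observation.

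Later work includes the consistency of a broadband Whittle estimator for the related trawl processes (Doukhan, Roueff and Rynkiewicz [3]). Sauri and Veraart [13] estimate the trawl function, with limit theorems that are insensitive to long memory. Goldenshluger [7, 8] bounds the risk of estimators of the service time distribution of the $M/G/\infty$ queue. The lower bounds in the preprint version of [7] concern a Gaussian analogue. We know of no earlier determination of the optimal rate for $\alpha$.

We show that for $\alpha\ge1$ the optimal rate is $T^{-\beta/(2\beta+\alpha)}$, for every $\beta\in(0,\infty]$. For the $M/G/\infty$ queue with $\alpha<1$, it is
$$\begin{cases}
T^{-\beta/(2\beta+1)}, & \beta>(1-\alpha)/(2\alpha),\\
T^{-(1-\alpha)/2}/\log T, & \beta=(1-\alpha)/(2\alpha),\\
T^{-(1-\alpha)/2}, & (1-\alpha)/2\le\beta<(1-\alpha)/(2\alpha),\\
T^{-\beta}, & \beta<(1-\alpha)/2 .
\end{cases}$$
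An analogous result holds for centred rates. The upper bounds use only $X(0),\dots,X(T)$, and the lower bounds allow the whole path. For $\alpha<1$, a small range of $(\alpha,\beta)$ remains open when nothing is assumed on the mean of $U$ given $\eta$; see Remark 4.2.

The upper bounds rest on products of wavelet coefficients with separated supports, whose covariance does not involve the short sessions. For the lower bound with $\alpha<1$, we split the sessions into independent groups and treat each group as a broken sample in the sense of Bai and Hsing [1].

Section 2 states the assumptions and Section 3 studies the wavelet coefficients. Section 4 defines the estimator and proves the upper and lower bounds. The Appendix contains three technical lemmas.

## 2. Basic properties of the model

### 2.1. Assumptions

Write
$$H_p(t)=\mathbb E[|U|^p\mathbf 1\{\eta>t\}],\qquad m(t)=\mathbb E[U\mathbf 1\{\eta>t\}].$$
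Fix an integer $K\ge8$, which may be arbitrarily large, and let $A=[1/K,2-1/K]$.

**Assumption 1.** For some $\alpha\in A$, $\beta\in[1/K,\infty]$ and $c\in[1/K,K]$:

(i) $H_1(t)+H_4(t)\le K(1+t)^{-\alpha}$ for $t\ge0$;

(ii) $|t^\alpha H_2(t)/c-1|\le(K/t)^\beta$ for $t>K$.

Condition (ii) is a uniform version of (1.1). The value $\beta=\infty$ means that $H_2$ is an exact power beyond $K$. Condition (i) also bounds $H_2$, since $H_2\le H_1+H_4$.

We consider three models, each with an exponent $\tau=\tau(\alpha)$.

| Model | Condition added to Assumption 1 | $\tau$ |
|---|---|---|
| (Q), the queue | $U\equiv1$ | $(1-\alpha)/2$ |
| (C), centred rates | $m\equiv0$ | $1/2-\alpha$ |
| (G), general rates | $\beta\ge(1-\alpha)/(1+4\alpha)$ | $1/2-\alpha$ |

The condition in (G) is void when $\alpha\ge1$ or $\beta\ge1$. Put $\bar\alpha=\alpha\vee1$ and $\rho=\beta/(2\beta+\bar\alpha)$, with $\rho=1/2$ if $\beta=\infty$. Note that $\rho\ge1/(3K)$. Define
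$$a_T=T^{-\rho},\qquad b_T=T^{-\beta}+T^{-\tau},\qquad r_T=\min\Big\{a_T,\ b_T,\ \frac{a_T+b_T}{\log T}\Big\}.$$
For fixed $(\alpha,\beta)$,
$$r_T\asymp\begin{cases}T^{-\rho},&\tau<\rho,\\ T^{-\rho}/\log T,&\tau=\rho,\\ T^{-(\tau\wedge\beta)},&\tau>\rho.\end{cases}\tag{2.1}$$
We shall prove that $r_T$ is the minimax rate in each model. The first case of (2.1) always applies when $\alpha\ge1$.

Throughout, $T$ is a large integer. Except in the lower bounds, the constants $C$ and the meaning of "large" do not depend on $\nu$, $\alpha$ or $\beta$.

### 2.2. Point-process representation

The points $(t_\ell,\eta_\ell,U_\ell)$ form a Poisson process $N$ with intensity $\mu=\mathrm{Leb}\otimes\nu$. The joint cumulant of $N(f_1),\dots,N(f_p)$ is $\mu(f_1\cdots f_p)$. With $\Gamma(t)=\int_0^tH_2$, this gives, as in [4],
$$\mathbb EX(t)=\int_0^tm,\qquad \operatorname{cov}(X(s),X(t))=\Gamma(t)-\Gamma(t-s),\quad s\le t. \tag{2.2}$$
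For $\bar N=N-\mu$ it also gives
$$\operatorname{cov}\big(\bar N(f_1)\bar N(f_2),\bar N(f_3)\bar N(f_4)\big)=\mu(f_1f_2f_3f_4)+\mu(f_1f_3)\mu(f_2f_4)+\mu(f_1f_4)\mu(f_2f_3). \tag{2.3}$$

## 3. Wavelet coefficients

### 3.1. Coefficients in discrete time

For integers $h\ge1$ and $t\ge0$, let
$$d_{h,t}=\frac1h\sum_{i=0}^{h-1}\{X(t+i)-2X(t+h+i)+X(t+2h+i)\}.$$
Write this as $\sum_k\omega_kX(k)$ and set $\psi_{h,t}(x)=\sum_{k\ge x}\omega_k$. The step function $\psi_{h,t}$ is bounded by 1, has integral zero and vanishes outside $I_{h,t}=(t,t+3h-1]$. It jumps only at integers, by at most $2/h$. We have
$$d_{h,t}=N(f_{h,t}),\qquad f_{h,t}(s,v,u)=u\{\psi_{h,t}(s)-\psi_{h,t}(s+v)\}.$$
Thus a session contributes to $d_{h,t}$ only if it starts or ends in $I_{h,t}$.

**Lemma 3.1.** *Let Assumption 1(i) hold, and let the intervals $I_{h,t}$, $t\in\mathcal T$, be disjoint. Then*
$$\max_{t\in\mathcal T}\sum_{t'\in\mathcal T}|\operatorname{cov}(d_{h,t},d_{h,t'})|\le Ch^{1-\alpha},\qquad \sum_{t\in\mathcal T}|\mathbb Ed_{h,t}|\le3hH_1(\min\mathcal T).$$

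*Proof.* Let $\sigma(s,v)$ be the number of integers in $[s,s+v)$. As a function of $s$, it has period 1 and mean $v$, and is at most $v+1$. At any point, at most two of the $f_{h,t'}$ are non-zero, and each is bounded by $2|u|\min\{1,\sigma/h\}$. For fixed $v$, the function $f_{h,t}$ vanishes unless $s$ lies in one of two intervals of length $3h-1$. Hence
$$\sum_{t'}\mu(|f_{h,t}f_{h,t'}|)\le48h\,\mathbb E\Big[U^2\min\Big\{1,\frac{\eta(\eta+1)}{h^2}\Big\}\Big]\le\frac{48}h\int_0^h(2v+1)H_2(v)\,dv\le Ch^{1-\alpha}.$$
By (2.2), $\mathbb Ed_{h,t}=\int\psi_{h,t}(x)\{m(x)-m(t)\}\,dx$. Its modulus is at most $3h\,\mathbb E[|U|\mathbf 1\{\eta\in I_{h,t}\}]$. Summing over $t$ gives the second bound. ∎

### 3.2. Products of separated coefficients

Let $M$ be an odd integer and $L=\lfloor T/(M+1)\rfloor$. We take $M=1$, except in Section 4.4, where $M\asymp\log\log T$. For $h\le L/7$ and $r=1,\dots,M$, define
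$$S_{h,r}=\frac1{nh}\sum_{k=0}^{n-1}d_{h,\,rL+7kh}\;d_{h,\,rL+7kh+4h},\qquad n=\lfloor L/(7h)\rfloor .$$
This statistic uses only the block $[rL,(r+1)L]$.

Let $\xi,\xi'$ be uniform on $\{0,\dots,h-1\}$ and $V_1,\dots,V_4$ be uniform on $[0,1]$, all independent. The variable $W_h=2+(\xi'-\xi)/h+V_1+\dots+V_4$ lies in $(1,7)$. Put
$$\theta_h(\alpha)=\alpha(\alpha+1)(\alpha+2)\,\mathbb E[W_h^{-\alpha-3}]\,h^{-\alpha},$$
$$e_h(\alpha,\beta)=(K/h)^\beta+(h^{\bar\alpha}/L)^{1/2}+h^{2+\alpha}L^{-1-2\alpha}. \tag{3.1}$$
In model (C), the last term of (3.1) is omitted.

**Lemma 3.2.** *Under Assumption 1, for $K<h\le L/7$,*
$$\Big\|\frac{S_{h,r}}{c\,\theta_h(\alpha)}-1\Big\|_2\le Ce_h(\alpha,\beta).$$

*Proof.* Let $\Delta_h$ be the forward difference with step $h$. The weights of $d_{h,t}$ sum to zero, so (2.2) gives
$$\gamma_h:=\operatorname{cov}(d_{h,t},d_{h,t+4h})=-\mathbb E\,\Delta_h^4\Gamma(2h+\xi'-\xi)=-\mathbb E\int_{2h+\xi'-\xi}^{3h+\xi'-\xi}\Delta_h^3H_2(v)\,dv. \tag{3.2}$$
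Only values of $H_2$ on $(h,7h)$ appear. If $H_2(v)$ is replaced by $cv^{-\alpha}$, the identity $\Delta_h^4F(x)=h^4\,\mathbb EF^{(4)}(x+h\sum_iV_i)$ shows that (3.2) becomes $ch\theta_h(\alpha)$. Therefore
$$|\gamma_h/h-c\theta_h(\alpha)|\le8ch^{-\alpha}(K/h)^\beta. \tag{3.3}$$

Write the $k$th product in $S_{h,r}$ as $N(f_k)N(f_k')$. If $f_kf_k'\ne0$, the session starts in the first interval of the $k$th pair and ends in the second. Its duration then exceeds $h$, and $|f_kf_k'|\le u^2$. This can happen for only one $k$. By (2.3) and Lemma 3.1,
$$\operatorname{var}\Big(\sum_k\bar N(f_k)\bar N(f_k')\Big)\le3nhH_4(h)+Cnh^{2-2\alpha}\le Cn(h^{1-\alpha}+h^{2-2\alpha}).$$
Next, $D:=\sum_k(|\mu(f_k)|+|\mu(f_k')|)\le3hH_1(L)$, and $D=0$ in model (C). Removing the centring changes the sum, in $L^2$ norm, by at most
$$Ch^{(1-\alpha)/2}D+D^2\le C(h^{1-\alpha}+D^2).$$
Since $n\asymp L/h$, we obtain
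$$h^\alpha\|S_{h,r}-\gamma_h/h\|_2\le C\{(h^{\bar\alpha}/L)^{1/2}+h^\alpha D^2/L\}. \tag{3.4}$$
The lemma follows from (3.3), (3.4) and $c\theta_h(\alpha)\asymp h^{-\alpha}$. ∎

### 3.3. The transient

For small $\alpha$, the non-stationarity of $X$ carries information on $H_2$ at scale $T$. Let $t_*=2\lfloor T/12\rfloor$ and $t\in\{t_*,2t_*\}$. In model (Q), define
$$Y_t=\frac{X(2t)-X(t)}t,\qquad \vartheta_t(\alpha)=t^{-\alpha}\int_1^2x^{-\alpha}dx .$$
In models (C) and (G), with both sums taken over even $k$, define
$$Y_t=\frac1t\Big(\sum_{2t\le k<3t}d_{1,k}^2-\sum_{t\le k<2t}d_{1,k}^2\Big),\qquad \vartheta_t(\alpha)=t^{-\alpha}\int_1^2\{x^{-\alpha}-(x+1)^{-\alpha}\}dx .$$

**Lemma 3.3.** *In each model, if $\tau\ge1/(5K)$, then $\|Y_t/(c\vartheta_t(\alpha))-1\|_2\le Cb_T$.*

*Proof.* In model (Q), (2.2) gives $\mathbb EY_t=t^{-1}\int_t^{2t}H_2$ and $\operatorname{var}Y_t\le4\Gamma(2t)/t^2\le Ct^{-1-\alpha}$.

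In the other models, (2.2) gives $\operatorname{var}d_{1,k}=\sigma_0^2-\int_k^{k+2}H_2$, with $\sigma_0^2$ independent of $k$. If the coefficients are centred, $tY_t$ thus has mean $\int_t^{2t}H_2-\int_{2t}^{3t}H_2$. Its variance is at most $Ct$, by (2.3) and Lemma 3.1. Here we use that $\sum_kf_{1,k}^2$ is at most $4u^2$ and vanishes unless the session starts or ends in $(t,3t]$. By Lemma 3.1 again, removing the centring adds $O(1)$ in $L^2$ norm.

In all cases the relative error is at most $C\{(K/t)^\beta+t^{-\tau}\}$. Finally, $(K/t)^\beta\le C(T^{-\beta}+T^{-1})\le Cb_T$. ∎

## 4. Estimation

### 4.1. The estimator

Let $\mathcal H=\{K8^j:j\ge1\}\cap[1,L/7]$. For $h\in\mathcal H$, let $S_h$ be the median of $S_{h,1},\dots,S_{h,M}$.

Let $h_*$ be the smallest element of $\mathcal H$ exceeding $T^{1/4}$. The pilot estimator $\tilde\alpha$ is the projection of $-\log|S_{h_*,1}|/\log h_*$ on $[0,2]$. Since $e_{h_*}\to0$ uniformly, Lemma 3.2 provides a constant $C_0$ such that the event
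$$\Omega=\{|\tilde\alpha-\alpha|\le C_0/\log T\}$$
has probability tending to one, uniformly. On $\Omega$, replacing $\alpha$ by $\tilde\alpha$ changes $e_h$, $a_L$, $b_L$ and $L^{1/(2\beta+\bar\alpha)}$ by bounded factors.

For $\mathcal I\subset\mathcal H$ and $(\alpha',c')\in A\times[1/K,K]$, define the contrast
$$\Phi_{\mathcal I,\beta}(\alpha',c')=\max_{h\in\mathcal I}\frac{|S_h/(c'\theta_h(\alpha'))-1|}{e_h(\tilde\alpha,\beta)}\ \vee\max_{t\in\{t_*,2t_*\}}\frac{|Y_t/(c'\vartheta_t(\alpha'))-1|}{b_L(\tilde\alpha,\beta)} .$$
The second maximum is omitted if $\tau(\tilde\alpha)<1/(4K)$. On $\Omega$, Lemma 3.3 therefore applies whenever this maximum is present.

Let $h_\beta$ be the smallest $h\in\mathcal H$ with $h/K\ge L^{1/(2\beta+(\tilde\alpha\vee1))}$. Take $M=1$ and $\mathcal I=\{h_\beta,8h_\beta\}$, and let $(\hat\alpha,\hat c)$ be the lexicographically smallest minimizer of $\Phi_{\mathcal I,\beta}$. As a safeguard, replace $\hat\alpha$ by $\tilde\alpha$ if they differ by more than $(\log T)^{-1/2}$. The estimator depends on $K$, $\beta$ and the model, but not on $\alpha$.

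### 4.2. Rate of convergence

**Theorem 4.1.** *In each of the models (Q), (C) and (G), for all $x>0$,*
$$\limsup_{T\to\infty}\ \sup\ \mathbb P_\nu\big(|\hat\alpha-\alpha|>x\,r_T(\alpha,\beta)\big)\le C/x^2 ,$$
*where the supremum is over all $(\alpha,\beta,\nu)$ in the model.*

The main step is deterministic.

**Lemma 4.2.** *Fix $x>0$ and let $\mathcal I\supset\{h_\beta,8h_\beta\}$. For large $T$, on $\Omega$, the inequalities $\Phi_{\mathcal I,\beta}(\alpha,c)\le x$ and $\Phi_{\mathcal I,\beta}(\alpha',c')\le x$ imply $|\alpha'-\alpha|\le Cx\,r_L$.*

*Proof.* Write $a=a_L$ and $b=b_L$. We first show that
$$a\le b\log L\quad\Longrightarrow\quad e_h\le Ca\ \text{ for }h\in\{h_\beta,8h_\beta\}. \tag{4.1}$$
We have $h\le CL^{1/(2\beta+\bar\alpha)}$, and the first two terms of (3.1) are at most $Ca$. This settles model (C). For the third term there are three cases.

- If $\alpha\ge1$, its ratio to the second term is $h^{2+\alpha/2}L^{-1/2-2\alpha}\le1$.
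- If $\alpha<1$ in model (G), this ratio is $h^{3/2+\alpha}L^{-1/2-2\alpha}$. It is bounded because $\beta\ge(1-\alpha)/(1+4\alpha)$.
- If $\alpha<1$ in model (Q), then $h/L\le Ca^2$, so the third term is at most $Ca^4L^{2\tau}$. For large $T$ we have $L^{-\beta}\log L\le a/2$, so the premise of (4.1) gives $L^\tau\le2a^{-1}\log L$. The third term is then at most $Ca^2\log^2L\le Ca$.

This proves (4.1).

Suppose that $a\le b\log L$. Then $xe_h\to0$, and the two assumed inequalities give
$$|\log(c'\theta_h(\alpha'))-\log(c\theta_h(\alpha))|\le Cxa,\qquad h\in\{h_\beta,8h_\beta\}. \tag{4.2}$$
The derivative of $\log\mathbb E[W_h^{-\alpha-3}]$ in $\alpha$ lies in $[-\log7,0]$. Hence $\log(\theta_h/\theta_{8h})$ has derivative at least $\log(8/7)$. Subtracting the two relations (4.2) eliminates $c$ and $c'$, and yields $|\alpha'-\alpha|\le Cxa$.

Suppose that $b\le a\log L$. Then $\tau\ge\rho-o(1)$, so the statistics $Y_t$ are present in the contrast. Also $b\to0$, and so
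$$|\log(c'\vartheta_t(\alpha'))-\log(c\vartheta_t(\alpha))|\le Cxb,\qquad t\in\{t_*,2t_*\}. \tag{4.3}$$
Since $\vartheta_t(\alpha)/\vartheta_{2t}(\alpha)=2^\alpha$, this yields $|\alpha'-\alpha|\le Cxb$.

If only one of the two suppositions holds, $r_L$ equals $a$ or $b$ respectively, and we are done. If both hold, we may also subtract (4.3) from (4.2). Since $h_\beta\le CL^{K/(K+2)}$, the derivative of $\log(\theta_{h_\beta}/\vartheta_{t_*})$ on $A$ is at least $\log(t_*/h_\beta)-C\ge C^{-1}\log L$. This gives the remaining bound $|\alpha'-\alpha|\le Cx(a+b)/\log L$. ∎

*Proof of Theorem 4.1.* On $\Omega$, the scale $h_\beta$ belongs to a deterministic set of bounded cardinality. Lemmas 3.2 and 3.3 and Chebyshev's inequality give
$$\mathbb P\big(\Omega\cap\{\Phi_{\mathcal I,\beta}(\alpha,c)>x\}\big)\le C/x^2 .$$
On the rest of $\Omega$, the minimizer also has contrast at most $x$. By Lemma 4.2, its first coordinate is within $Cxr_L$ of $\alpha$, and the safeguard is inactive for large $T$. It remains to note that $r_L\asymp r_T$. ∎

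**Example 4.1.** Let $U$ be non-zero and independent of $\eta$, with $\mathbb EU^4<\infty$. If $\eta$ is Pareto, the rate is $T^{-1/2}$ for every $\alpha\in(0,2)$. If $\eta$ is the modulus of a symmetric stable variable with $\alpha\in(1,2)$, then $\beta=\alpha$ and the rate is $T^{-1/3}$. For discrete observations and $\alpha>1$, the rate in [4] is $T^{-(2-\alpha)/(4-\alpha)}$ in both cases.

**Remark 4.1.** Suppose that $|t^\alpha m(t)/c_1-1|\le(K/t)^\beta$ for $t>K$, with $1/K\le|c_1|\le K$. Use $Y_t$ and $\tau$ from model (Q). Lemma 3.3 then holds with $c_1$ in place of $c$. If the second maximum in the contrast is given its own free constant, the proof above yields the rate $a_T\wedge b_T$, since only the last step of Lemma 4.2 is lost. This class contains (Q), so by Theorem 4.3 below the rate is optimal whenever $\tau\ne\rho$. Together with (C), and for $K$ large enough, it covers every law satisfying Assumption 1 with $U$ independent of $\eta$.

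**Remark 4.2.** The restriction on $\beta$ in (G) was used only when $a_L\le b_L\log L$. It can thus be dropped for fixed $(\alpha,\beta)$ with $1/2-\alpha>\rho$. With no assumption on $m$, the only parameters not covered are
$$\frac{1-2\alpha}{4\alpha}\le\beta<\frac{1-\alpha}{1+4\alpha}. \tag{4.4}$$
This region lies inside $\{0.3<\alpha<1,\ \beta<0.31\}$.

**Remark 4.3.** The estimator remains consistent under the hypothesis of [4, Theorem 4.1], namely that $H_0,\dots,H_4$ are finite and regularly varying with index $-\alpha$. Indeed, (3.2) and the uniform convergence theorem give $\gamma_h/h\asymp H_2(h)$. Moreover, (3.4) holds with any positive $\alpha'<\alpha$ in place of $\alpha$. Hence $S_{h_*,1}=(\gamma_{h_*}/h_*)(1+o_P(1))$, so $\tilde\alpha$ is consistent, and the safeguard transfers this to $\hat\alpha$.

Also, when $\alpha>1$, the bound on $H_1$ in Assumption 1 can be relaxed to $H_1(t)=O(t^{-(3+\alpha)/4})$, which that hypothesis implies. The last term of (3.4) is then still dominated by the first.

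### 4.3. Optimality of the rate

**Theorem 4.3.** *Fix one of the three models and a pair $(\alpha,\beta)$ allowed in it, with $\alpha<2-1/K$. There is $c_0>0$ such that, for large $T$, the model contains two laws, with parameters $(\alpha,\beta)$ and $(\alpha+c_0r_T,\beta)$, with the following property. Every estimator based on $\{X(t),0\le t\le T\}$ has error at least $c_0r_T/2$ with probability at least $1/4$ under one of them.*

The values of $r_T$ at these two parameters are of the same order. Theorems 4.1 and 4.3 thus show that $r_T$ is the minimax rate, locally in $\alpha$, for both observation schemes. In this subsection, constants may depend on $\alpha$.

We first construct the two laws. In model (Q) let $U\equiv1$. In the other models let $U=\pm1$ with equal probabilities, independently of $\eta$. Under $\nu_0$, the duration has tail
$$G_0(v)=1-v/2\quad(0\le v\le1),\qquad G_0(v)=v^{-\alpha}/2\quad(v\ge1).$$
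Its density satisfies $g_0(v)\asymp(1+v)^{-1-\alpha}$ for $v>0$.

Fix a smooth non-decreasing function $\chi$, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. For $1\le h\le z\le T$ and $0<\epsilon\le(\log T)^{-4}$, let the tail under $\nu_1$ be
$$G_1=G_0+F,\qquad F(v)=\tfrac12v^{-\alpha}\chi(v/h)\{(v/z)^{-\epsilon}-1\}.$$
Put $w(v)=1+|\log(v/z)|$, and note that $w(v)\le w(v')(1+|\log(v/v')|)$. For large $T$,
$$|F(v)|+v|F'(v)|\le C\epsilon\,w(v)v^{-\alpha}\mathbf 1\{v\ge h\}. \tag{4.5}$$
So $G_1$ is decreasing on $[0,2h]$. Beyond $2h$ it equals $cv^{-\alpha-\epsilon}$, with $c=z^\epsilon/2\in[1/2,1]$. It is therefore a tail function. Since $G_1(v)\le\min(1,v^{-\alpha-\epsilon})$ and $K\ge8$, Assumption 1(i) holds with index $\alpha+\epsilon$.

For $1\le v\le2h$ and $\beta<\infty$, the inequality $\log x\le Kx^\beta$ gives
$$|v^{\alpha+\epsilon}G_1(v)/c-1|\le|(v/z)^\epsilon-1|\le2\epsilon\{w(h)+\log(2h/v)\}\le2(K+1)\epsilon\,w(h)(2h/v)^\beta .$$
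Hence Assumption 1(ii) holds for $\nu_1$ provided that
$$2(K+1)\,\epsilon\,w(h)\le h^{-\beta}. \tag{4.6}$$
For $\beta=\infty$ it holds if $h=1$. The law $\nu_0$ satisfies Assumption 1 for every $\beta$.

Let $P_i$ be the law of the path on $[0,T]$ under $\nu_i$, and let $\mathrm{KL}$ denote the Kullback–Leibler divergence.

**Proposition 4.4.** *For large $T$, uniformly in $h$, $z$ and $\epsilon$,*
$$\mathrm{KL}(P_1,P_0)\le C\epsilon^2\big\{w(h)^2\,Th^{-\bar\alpha}+w(T)^2\,T^{2\tau}+(\log T)^8\big\}.$$

*Proof.* If $\alpha\ge1$, reveal all the sessions that start in $[0,T]$, which reduces the problem to the setting of [9]. By (4.5),
$$\mathrm{KL}(P_1,P_0)\le T\int (F')^2/g_0\le C\epsilon^2w(h)^2Th^{-\alpha}. \tag{4.7}$$
From now on, let $\alpha<1$.

*Step 1: unmatched pairs.* Represent a session by the times $(x,y)$ of its upward and downward jumps. The path is a function of the two coordinate projections of this planar Poisson process. For finite intensities $\Lambda'$ and $\Lambda$, let $\mathcal K(\Lambda',\Lambda)$ be the divergence between the corresponding joint laws of the two projections. Superposition of independent Poisson processes and the data-processing inequality give
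$$\mathcal K\Big(\sum_i\Lambda_i',\sum_i\Lambda_i\Big)\le\sum_i\mathcal K(\Lambda_i',\Lambda_i),\qquad \mathcal K(\Lambda',\Lambda)\le\int\frac{(\Lambda'-\Lambda)^2}{\Lambda}. \tag{4.8}$$
If the pairs (start, end) have intensity $\Lambda$, then the pairs $(x,y)$ have intensity $\Lambda$ when $U\equiv1$. When $U=\pm1$, they have intensity $\Lambda^{\rm s}(x,y)=\{\Lambda(x,y)+\Lambda(y,x)\}/2$.

*Step 2: decomposition of the perturbation.* Let $R(v)=\int_0^vF$, with $R=0$ on $(-\infty,0]$. By (4.5) and $\alpha<1$,
$$|R^{(i)}(v)|\le C\epsilon\,w(v)v^{1-\alpha-i}\mathbf 1\{v\ge h\},\qquad i=0,1,2. \tag{4.9}$$
Set $\phi(v)=\chi(v/3)-\chi(v/6)$ and $\zeta(x)=\chi(x+1)-\chi(x)$. They are supported in $[3,12]$ and $[0,2]$, and $\sum_{k\in\mathbb Z}\zeta(x-k)=1$. Let $j$ run from $\lfloor\log_2(h/6)\rfloor\ge-3$ to $J=\lfloor\log_2T\rfloor$, and put
$$\tilde R(v)=R(v)\sum_j\phi(2^{-j}v).$$
The sum telescopes, so $\tilde R=R$ on $[0,3T]$. By (4.9), $g_0-\tilde R''$ is a probability density for large $T$. Its tail $G_0+\tilde R'$ agrees with $G_1$ on $[0,T]$, so it also produces the path law $P_1$.

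Sessions starting after $T$ do not affect the path. We may therefore take the intensities of the pairs (start, end) to be $\Lambda_0$ and $\Lambda_0+\delta$, where
$$\Lambda_0(s,t)=g_0(t-s)\mathbf 1\{0\le s\le17T\},\qquad \delta(s,t)=-\tilde R''(t-s)\mathbf 1\{0\le s\le T\}.$$
We have $\delta=\mathbf 1\{0\le s\le T\}\sum_{j,k}\delta_{jk}$, with
$$\delta_{jk}(s,t)=\partial_s\partial_t\big\{R(t-s)\,\phi(2^{-j}(t-s))\,\zeta(2^{-j}s-k)\big\}.$$
The function in braces is smooth and supported in the rectangle
$$Q_{jk}=2^j\big([k,k+2]\times[k+3,k+14]\big).$$
Hence $\delta_{jk}$ integrates to zero in each variable separately. By (4.9),
$$|\delta_{jk}|\le C\epsilon\,w(2^j)2^{-j(1+\alpha)}. \tag{4.10}$$
On $Q_{jk}$ we have $2^j\le t-s\le14\cdot2^j$, so the rectangles have bounded overlap.

Call $(j,k)$ *interior* if $2^j[k,k+2]\subset[0,T]$. Call the other pairs that contribute to $\delta$ *boundary* pairs. For each $j$ there are at most $T2^{-j}$ interior pairs and at most three boundary pairs.

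*Step 3: interior pairs.* Let $\lambda_j=c_22^{-j(1+\alpha)}$, with $c_2>0$ small enough that
$$\Lambda_1:=\Lambda_0-\sum_{\rm interior}\lambda_j\mathbf 1_{Q_{jk}}\ge\Lambda_0/2 .$$
By (4.10), $|\delta_{jk}|/\lambda_j\le C\epsilon w(2^j)=o(1)$. Lemma A.1 then gives
$$\sum_{\rm interior}\mathcal K(\lambda_j\mathbf 1_{Q_{jk}}+\delta_{jk},\,\lambda_j\mathbf 1_{Q_{jk}})\le C\epsilon^2\sum_jT2^{-j}w(2^j)^2\le C\epsilon^2w(h)^2\,T/h .$$
When $U=\pm1$, apply the lemma to each rectangle and to its mirror image, with half the intensity. This at most doubles the bound.

*Step 4: boundary pairs.* Let $\delta_{jk}^\circ=\delta_{jk}\mathbf 1\{0\le s\le T\}$, and let $\delta^\circ$ be the sum of these functions over the boundary pairs. By (4.8), it remains to compare $\Lambda_1+\delta^\circ$ with $\Lambda_1$, or their symmetrized versions.

If $U\equiv1$, then (4.8), (4.10) and the bounded overlap give
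$$\mathcal K(\Lambda_1+\delta^\circ,\Lambda_1)\le C\epsilon^2\sum_jw(2^j)^22^{j(1-\alpha)}\le C\epsilon^2w(T)^2T^{1-\alpha},$$
as required.

If $U=\pm1$, then $\Lambda_1^{\rm s}\ge C^{-1}(1+|x-y|)^{-1-\alpha}$ on $[0,17T]^2$. Each $(\delta_{jk}^\circ)^{\rm s}$ is supported in a square $I^2\subset[0,17T]^2$ with $|I|=2^{j+4}$. Assign to it the intensity
$$q_j(1+|x-y|)^{-1-\alpha}\mathbf 1_{I^2},\qquad q_j=c_3(J-j+1)^{-2}.$$
For small $c_3>0$, these intensities sum to at most $\Lambda_1^{\rm s}$. Lemma A.2 applies with $\kappa=C\epsilon w(2^j)/q_j\le C\epsilon(\log T)^3=o(1)$. Using $w(2^j)\le Cw(T)(J-j+1)$, we obtain
$$\mathcal K\big((\Lambda_1+\delta^\circ)^{\rm s},\Lambda_1^{\rm s}\big)\le C\epsilon^2w(T)^2\sum_j(J-j+1)^6\sum_{i=0}^{j+4}2^{i(1-2\alpha)} .$$
This is at most $C\epsilon^2w(T)^2T^{1-2\alpha}$ if $\alpha<1/2$. If $\alpha\ge1/2$, use instead $\kappa\le C\epsilon(\log T)^3$ directly. The double sum over $j$ and $i$ has $O(\log^2T)$ terms, which gives $C\epsilon^2(\log T)^8$. ∎

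*Proof of Theorem 4.3.* Take $\epsilon=c_0r_T$ with $c_0$ small, and choose $h$ and $z$ according to (2.1).

- If $\tau\le\rho$, take $h=z=T^{1/(2\beta+\bar\alpha)}$, which is 1 when $\beta=\infty$. Then $w(h)=1$, (4.6) holds for finite $\beta$, and $Th^{-\bar\alpha}=T^{2\rho}$. The quantity $r_T^2T^{2\tau}\log^2T$ is bounded, also when $\tau=\rho$. Hence $\mathrm{KL}(P_1,P_0)\le Cc_0^2$.
- If $\rho<\tau<\beta$, take $z=T$ and $h=T^\gamma$ with $1-2\tau<\gamma<\tau/\beta$. Such a $\gamma$ exists because $\tau>\rho$. Then (4.6) holds for large $T$, $w(T)=1$, and $\epsilon^2w(h)^2T/h\to0$. Hence $\mathrm{KL}(P_1,P_0)\le Cc_0^2+o(1)$.
- If $\tau\ge\beta$, take $h=z=T$. Then (4.6) holds and $G_1=G_0$ on $[0,T]$, so $P_1=P_0$.

In every case the divergence is at most $1/2$ for small $c_0$ and large $T$. By Pinsker's inequality, so is the total variation distance. The events that an estimator lies at distance less than $\epsilon/2$ from $\alpha$, and from $\alpha+\epsilon$, are disjoint. Their probabilities under $P_0$ and $P_1$ respectively thus sum to at most $3/2$. ∎

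**Remark 4.4.** For $\alpha>1$, Theorems 4.1 and 4.3 also hold for the stationary version of $X$. The coefficients are then centred, and (3.2) and the variance bounds are unchanged. In (4.7), the factor $T$ becomes $T+v$ inside the integral, which leaves the bound unchanged.

### 4.4. Adaptation

We now remove the knowledge of $\beta$. The method combines the selection principle of Lepski [11] with medians of means [12]. Take $M=2\lceil\log\log T\rceil+1$, and let $x_0$ be a sufficiently large constant depending only on $K$.

The contrast $\Phi_{\mathcal H,\beta'}$ is continuous and non-decreasing in $\beta'\in[1/K,\infty]$. Let $\hat\beta$ be the largest $\beta'$ for which its minimum is at most $x_0$. Let $(\hat\alpha^*,\hat c^*)$ minimize $\Phi_{\mathcal H,\hat\beta}$, and apply the same safeguard as before. If there is no such $\beta'$, set $\hat\alpha^*=\tilde\alpha$.

**Theorem 4.5.** *Let $T_1=T/\log\log T$. The following holds in each of the three models.*

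(i) *$\mathbb P_\nu(|\hat\alpha^*-\alpha|>Cr_{T_1})\to0$, uniformly over all $(\alpha,\beta,\nu)$ in the model.*

(ii) *Let $(\alpha,\beta_1)$ be as in Theorem 4.3, with $\tau<\rho$, and let $\beta_1<\beta_2<\infty$. There is $c_0>0$ with the following property. For large $T$ and any estimator based on the path on $[0,T]$, there exist $\beta\in[\beta_1,\beta_2]$ and a law in the model with parameters $(\alpha+\epsilon,\beta)$, where $\epsilon=c_0T_1^{-\rho(\alpha,\beta)}$, under which the error is at least $\epsilon/2$ with probability at least $1/2$.*

The iterated logarithm is thus unavoidable when $\tau<\rho$, and in particular when $\alpha\ge1$. For directly observed samples, this phenomenon was established by Carpentier and Kim [2].

*Proof.* (i) By Lemma 3.2, there is a constant $x_1$ such that each event
$$E_{h,r}=\{|S_{h,r}/(c\theta_h(\alpha))-1|>x_1e_h(\alpha,\beta)\}$$
has probability at most $2^{-8}$.

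Classify the sessions by the block $(rL,(r+1)L]$, if any, in which they start, and the block, if any, in which they end. The classes are independent, and each affects at most two of $S_{h,1},\dots,S_{h,M}$. By Lemma A.3, any $k$ of the events $E_{h,1},\dots,E_{h,M}$ occur together with probability at most $2^{-4k}$. So more than half of them occur with probability at most $2^M2^{-2M}=2^{-M}$.

Since $2^{-M}\#\mathcal H\to0$, with probability tending to one every median $S_h$ has relative error at most $x_1e_h(\alpha,\beta)$. If the statistics $Y_t$ are present, then on $\Omega$ we have $b_T/b_L\le M^{-1/(5K)}\to0$. By Lemma 3.3, their contribution to the contrast at $(\alpha,c)$ tends to zero in probability.

For $x_0$ large enough, we conclude that $\Phi_{\mathcal H,\beta}(\alpha,c)\le x_0$ with probability tending to one. On this event $\hat\beta\ge\beta$, and so
$$\Phi_{\mathcal H,\beta}(\hat\alpha^*,\hat c^*)\le\Phi_{\mathcal H,\hat\beta}(\hat\alpha^*,\hat c^*)\le x_0 .$$
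Lemma 4.2 and $r_L\asymp r_{T_1}$ give (i).

(ii) Choose $n\asymp\log T$ values of $\beta$ in $[\beta_1,\beta_2]$ such that the corresponding values $\epsilon_1,\dots,\epsilon_n$ of $\epsilon$ have successive ratios 4. For each of them take the law $\nu_1$ with $h=z=T_1^{1/(2\beta+\bar\alpha)}$, and call its path law $P^{(i)}$. For small $c_0$, (4.6) holds, and Proposition 4.4 gives
$$\mathrm{KL}(P^{(i)},P_0)\le Cc_0^2\log\log T+o(1).$$
The events $B_i$ that the estimator lies at distance less than $\epsilon_i/2$ from $\alpha+\epsilon_i$ are disjoint. By Fano's inequality,
$$\frac1n\sum_iP^{(i)}(B_i)\le\frac{\max_i\mathrm{KL}(P^{(i)},P_0)+\log2}{\log n}\le Cc_0^2+o(1).$$
This is below $1/2$ for small $c_0$. ∎

## 5. Concluding remarks

Under (1.1), the questions raised in [4] have the following answers. For $1<\alpha<2$, the rate of the wavelet Whittle estimator is optimal when $\beta<2-\alpha$. Its loss for larger $\beta$ is caused by the estimator, since neither discrete sampling nor the lack of matching affects the optimal rate. For the queue with $\alpha<1$, indirect observation has a real cost: the optimal rate is slower than that of Hall and Welsh unless $\beta=(1-\alpha)/2$ or $\beta=\infty$.

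Two points about the rates are not settled here. One is the region (4.4) with an unrestricted mean function $m$, whose oscillations may be confused with random fluctuations. The other is a factor $\log T$ on the curve $\tau=\rho$ for the class of Remark 4.1. We have also not optimized the constants, and the threshold $x_0$ would need calibration in practice.

## Appendix: Technical results

The first lemma is a simple case of the second-moment bound of Bai and Hsing [1]; see also Jiao, Wu and Xu [10]. We include a proof.

**Lemma A.1.** *Let $Q$ be a rectangle and $\lambda>0$. Let $\varphi$ be supported in $Q$, integrate to zero in each variable, and satisfy $|\varphi|\le\kappa\le1/2$. Then $\mathcal K(\lambda(\mathbf 1_Q+\varphi),\lambda\mathbf 1_Q)\le2\kappa^2$, whatever the value of $\lambda$.*

*Proof.* The number $n$ of points has the same law under both intensities, so we condition on it. List the two projections in independent random orders. The likelihood ratio with respect to independent uniform coordinates is
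$$Z=\frac1{n!}\sum_\pi\prod_{i=1}^n\{1+\varphi(x_i,y_{\pi(i)})\}.$$
After relabelling, with $\pi$ a uniform random permutation,
$$\mathbb EZ^2=\sum_{S,S'\subset\{1,\dots,n\}}\mathbb E\prod_{i\in S}\varphi(x_i,y_i)\prod_{i\in S'}\varphi(x_i,y_{\pi(i)}).$$
Given $\pi$, a term vanishes if some variable appears exactly once. Only terms with $S=S'=\pi(S)$ remain, and each is at most $\kappa^{2|S|}$. Since $\mathbb P(\pi(S)=S)=\binom n{|S|}^{-1}$, we get $\mathbb EZ^2\le(1-\kappa^2)^{-1}$. The divergence is at most $\log\mathbb EZ^2\le2\kappa^2$. ∎

**Lemma A.2.** *Let $0<\alpha<1$, $0<q\le1$, and let $I$ be an interval of length $2^n$, $n\ge1$. Put $\Lambda=q(1+|x-y|)^{-1-\alpha}\mathbf 1_{I^2}$. Let $\delta$ be symmetric and supported in $I^2$, with $|\delta|\le q\kappa|I|^{-1-\alpha}$ and $\kappa\le1/144$. Then $\Lambda+\delta\ge0$ and*
$$\mathcal K(\Lambda+\delta,\Lambda)\le C\kappa^2\sum_{i=0}^n2^{i(1-2\alpha)}.$$

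*Proof.* Both marginals of $\delta$ equal $p(x)=\int\delta(x,y)\,dy$, and $|p|\le q\kappa|I|^{-\alpha}$. For a dyadic subinterval $B$ of $I$ with $|B|\ge1$, let $p_B$ be the average of $p$ on $B$, and put
$$\Pi_B(x,y)=|B|^{-1}\{p(x)+p(y)-p_B\}\mathbf 1_{B^2}.$$
Both marginals of $\Pi_B$ equal $p\mathbf 1_B$. Denoting the halves of $B$ by $B'$ and $B''$, define
$$\delta_B=\begin{cases}\delta-\Pi_{B'}-\Pi_{B''},&B=I,\\ \Pi_B-\Pi_{B'}-\Pi_{B''},&2\le|B|<|I|,\\ \Pi_B,&|B|=1.\end{cases}$$
Then $\delta=\sum_B\delta_B$ and $|\delta_B|\le9q\kappa|I|^{-\alpha}/|B|$. If $|B|\ge2$, the marginals of $\delta_B$ vanish.

Let $\Lambda_B=\frac18q|B|^{-1-\alpha}\mathbf 1_{B^2}$. Summing a geometric series gives $\sum_B\Lambda_B\le\Lambda$. Moreover,
$$|\delta_B|\le\kappa_B\Lambda_B,\qquad \kappa_B=72\kappa(|B|/|I|)^\alpha\le1/2 .$$
Thus $\Lambda+\delta\ge0$ and $\mathcal K(\Lambda_B+\delta_B,\Lambda_B)\le2\kappa_B^2$. The latter follows from Lemma A.1 when $|B|\ge2$, and from the second inequality in (4.8) when $|B|=1$. There are $2^i$ intervals of length $2^{-i}|I|$, and the first inequality in (4.8) completes the proof. ∎

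The last lemma is a case of the generalized Hölder inequality of Finner [5]. Deviation bounds under this type of dependence appear in Gavinsky *et al.* [6].

**Lemma A.3.** *Let $Z_1,\dots,Z_k$ be non-negative functions of finitely many independent random elements, each of which is an argument of at most two of the $Z_i$. Then $\mathbb E\prod_iZ_i\le\prod_i(\mathbb EZ_i^2)^{1/2}$.*
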